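# A short proof of the Albiac–Ansorena–Wojtaszczyk splitting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albiac, Ansorena and Wojtaszczyk gave conditions on a quasi-Banach space $X$ and a Banach space $U$ under which every unconditional basis of $X\oplus U$ splits into bases of the two summands. We give a short proof that uses only textbook facts. We average the projection onto $U$ over changes of sign, round the resulting diagonal operator to a coordinate projection, and exchange finitely many basis vectors. The proof shows that subprojectivity and two other hypotheses of the theorem are unnecessary. It also reproves Wojtaszczyk's 1978 splitting theorem, on which the original proof depends.

## 1. The theorem and what is new

Scalars are real or complex, and operators are bounded and linear. We write $\widehat X$ for the Banach envelope of a quasi-Banach space $X$.

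A pair $(X,U)$ is *splitting for unconditional bases* if every unconditional basis of $X\oplus U$ can be partitioned into two subfamilies whose closed spans are isomorphic to $X$ and to $U$. A space has a *UTAP unconditional basis* if it has a semi-normalized unconditional basis and any two such bases are equivalent up to a permutation.

An unconditional basis satisfies an *upper $r$-estimate*, respectively a *lower $q$-estimate*, if there is a constant $C$ such that
$$
\Big\|\sum x_i\Big\|\le C\Big(\sum\|x_i\|^r\Big)^{1/r},\qquad\text{respectively}\qquad
\Big(\sum\|x_i\|^q\Big)^{1/q}\le C\Big\|\sum x_i\Big\|,
$$
for all finite families of disjointly supported vectors. The exponent $\infty$ has its usual meaning.

**Theorem A** (Albiac, Ansorena and Wojtaszczyk [3, Theorem 4.1]). *Let $X$ be a quasi-Banach space and $U$ a subprojective Banach space. Suppose that $\widehat X$ and $U$ have unconditional bases which split into $(\mathcal B_j)_{j\in A}$ and $(\mathcal B_j)_{j\in B}$ respectively, where $(A,B)$ is a partition of $\{1,\dots,n\}$. Suppose that $\mathcal B_j$ satisfies an upper $r_j$-estimate and a lower $q_j$-estimate, with $1\le r_j\le q_j\le\infty$, and that*

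1. *$q_j<r_{j+1}$ for $1\le j\le n-1$;*
2. *$r_j>1$ for all $j\in B$;*
3. *either $X$ is natural, or $q_j<\infty$ for all $j\in B$.*

*Then $(X,U)$ is splitting for unconditional bases. In particular, if $X$ and $U$ have UTAP unconditional bases, so does $X\oplus U$.*

The inequality $r_j\le q_j$ is automatic when $\mathcal B_j$ is infinite, and it is tacit in [3]; see the remark in Section 4. We do not need the definitions of "subprojective" and "natural".

### Previous work

Edelstein and Wojtaszczyk [6] proved splitting for finite sums of the Banach spaces $\ell_p$ and $c_0$. Wojtaszczyk [13] proved it for every pair of Banach spaces such that all operators from one to the other are compact. Casazza, Kalton and Tzafriri [4] gave another proof of that theorem, based on changes of sign, and studied its analogues for Banach lattices. Non-locally convex sums of $\ell_p$ spaces were treated by Ortyński [11] and by Albiac and Ansorena [1].

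The only proof of Theorem A that I know is the original one. It combines:

- the Pitt-type compactness theorem of Defant, López-Molina and Rivera [5];
- Wojtaszczyk's splitting theorem [13], applied in the envelope;
- two theorems of Kalton [7] that deduce local convexity of a space from type or cotype conditions on its envelope or its dual;
- total incomparability and subprojectivity, which together make all operators $X\to U$ strictly singular;
- Ortyński's theorem [10] on complemented subspaces of direct sums;
- a case analysis of finite-dimensional defects, based on determining the integers $d$ for which $U\oplus\mathbb F^d\simeq U$.

The sequel [2] weakens the lattice estimates for sums of Banach spaces. It still quotes Wojtaszczyk's theorem, and it quotes Theorem A for its non-locally convex application.

### What is new

We keep only the first ingredient on this list, and include its short proof. All the others are replaced by a direct proof of the following statement.

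**Theorem B.** *Let $X$ be a quasi-Banach space and $U$ a Banach space. Suppose that*
$$
\widehat X=\bigoplus_{j\in A}E_j,\qquad U=\bigoplus_{j\in B}E_j,
$$
*where $(A,B)$ is a partition of $\{1,\dots,n\}$ and the $E_j$ are Banach spaces such that every operator $E_k\to E_j$ with $j<k$ is compact. Then for every unconditional basis $(z_m)$ of $Z=X\oplus U$ there is a set $\Lambda$ of indices such that*
$$
Z=U\oplus[z_m:m\in\Lambda].
$$
*Consequently $[z_m:m\in\Lambda]\simeq X$ and $[z_m:m\notin\Lambda]\simeq U$.*

Here brackets denote closed spans in $Z$. Theorem B gives Theorem A **without subprojectivity and without hypotheses 2 and 3**. Its conclusion is also more precise, since part of the basis spans a complement of the given subspace $U$. When $n=2$ and $X$ is a Banach space, it gives Wojtaszczyk's theorem.

The individual devices in the proof are known. Passing to the envelope follows [1, 3]. Fredholm theory was brought to this problem in [6], and changes of sign were used in [4]. Extracting a diagonal by averaging over signs is classical [9, Proposition 1.c.8]. Compactness of strong integrals of compact operators is a general fact, for which see Voigt [12]; we prove the easy case that we need.

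The simplification comes from two observations. First, one average shows that the projection onto $U$ differs from a coordinate projection by an operator with a compact power. Second, because $U$ is unchanged by passing to the envelope, this information descends from the envelope to $Z$ by linear algebra.

## 2. Standard facts

We use the following textbook facts; see [8, 9].

**(F1) Open mapping theorem.** A continuous linear bijection between quasi-Banach spaces is an isomorphism.

**(F2) Unconditional bases.** An unconditional basis of a quasi-Banach space has continuous coordinate functionals and uniformly bounded coordinate projections. Conversely, a biorthogonal system with dense span in a Banach space is an unconditional basis if its finite coordinate projections are uniformly bounded. In that case every bounded scalar sequence $(a_m)$ defines a diagonal operator of norm at most $C\sup_m|a_m|$, and this operator is compact if and only if $a_m\to0$.

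**(F3) Riesz's theorem.** If $K$ is a compact operator on a Banach space, then $I-K$ has finite-dimensional kernel and finite-codimensional range. The same follows if only $K^n$ is compact, because $I-K^n=(I-K)W=W(I-K)$ with $W=I+K+\dots+K^{n-1}$.

**(F4) The envelope.** The canonical contraction $X\to\widehat X$ has dense range. Every operator from $X$ into a Banach space factors through it with no increase in norm.

## 3. Proof of Theorem B

Let $(z_m^*)$ be the coordinate functionals of $(z_m)$. For a set $\Lambda$ of indices put
$$
Z_\Lambda=[z_m:m\in\Lambda]=\{z\in Z: z_m^*(z)=0\text{ for all }m\notin\Lambda\}.
$$
We take the index set to be $\mathbb N$. If $Z$ is finite-dimensional, Step 5 alone proves the theorem, starting from $\Lambda=\emptyset$.

Let $E=\widehat X\oplus U$, and give both $Z$ and $E$ the sum quasi-norm. By (F4), the natural map $Z\to E$ has dense range, and every operator from $Z$ into a Banach space factors through it with no increase in norm. In particular the $z_m^*$ factor through it, so it is injective. We may therefore regard
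$$
U\subseteq Z\subseteq E.
$$
The finite coordinate projections of $Z$ extend to uniformly bounded operators on $E$. By (F2), $(z_m)$ is an unconditional basis of the Banach space $E$.

Let $P_1,\dots,P_n$ be the projections associated with $E=E_1\oplus\dots\oplus E_n$. Then $P=\sum_{j\in B}P_j$ is a projection of $E$ onto $U$. All operators in Steps 1–4 act on $E$.

### Step 1. An ideal modulo which $P$ is central

For an operator $T$ write $T_{jk}=P_jTP_k$. By hypothesis, $T_{jk}$ is compact whenever $j<k$. Define
$$
\mathcal J=\{T:\ T_{jj}\text{ is compact for every }j\}.
$$
This linear space contains the compact operators and has three further properties.

**(a)** *$\mathcal J$ is a two-sided ideal.* In $(ST)_{jj}=\sum_kS_{jk}T_{kj}$, each term with $k\ne j$ has a compact factor. The term with $k=j$ is compact if $S$ or $T$ belongs to $\mathcal J$.

**(b)** *If $T\in\mathcal J$, then $T^n$ is compact.* Indeed, $T$ differs by a compact operator from the strictly triangular operator $\sum_{j>k}T_{jk}$, whose $n$th power is zero.

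**(c)** *$PS-SP\in\mathcal J$ for every operator $S$.* Indeed, $P_jP=PP_j$ equals either $P_j$ or $0$, so $(PS-SP)_{jj}=0$.

### Step 2. Averaging: $P$ is diagonal modulo $\mathcal J$

For $\varepsilon\in\{-1,1\}^{\mathbb N}$, define $S_\varepsilon z_m=\varepsilon_mz_m$. These operators are uniformly bounded, and $\varepsilon\mapsto S_\varepsilon x$ is continuous for every $x\in E$. Hence $\varepsilon\mapsto S_\varepsilon PS_\varepsilon x$ is continuous too. Integrating against the uniform product probability defines an operator
$$
Dx=\int S_\varepsilon PS_\varepsilon x\,d\varepsilon .
$$
Since $z_l^*(Dz_m)=z_l^*(Pz_m)\int\varepsilon_l\varepsilon_m\,d\varepsilon$, the operator $D$ is diagonal, with entries $d_m=z_m^*(Pz_m)$.

We claim that $P-D\in\mathcal J$. By (a) and (c),
$$
P-S_\varepsilon PS_\varepsilon=(PS_\varepsilon-S_\varepsilon P)S_\varepsilon\in\mathcal J .
$$
So, for fixed $j$, the uniformly bounded operators $K_\varepsilon=(P-S_\varepsilon PS_\varepsilon)_{jj}$ are compact.

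Let $R_N$ be the coordinate projection onto the indices $m>N$. The $R_N$ tend to zero uniformly on compact sets, so $\|R_NK_\varepsilon\|\to0$ for each $\varepsilon$. The function $\varepsilon\mapsto\|R_NK_\varepsilon\|$ is a supremum of continuous functions, hence lower semicontinuous and measurable. By dominated convergence,
$$
\|R_N(P-D)_{jj}\|\le\int\|R_NK_\varepsilon\|\,d\varepsilon\longrightarrow0 .
$$
Since $I-R_N$ has finite rank, $(P-D)_{jj}$ is compact. This proves the claim.

### Step 3. Rounding: $P$ is a coordinate projection modulo $\mathcal J$

Since $P^2=P$ and $P-D\in\mathcal J$, property (a) gives $D^2-D\in\mathcal J$. By (b), the diagonal operator $(D^2-D)^n$ is compact. Therefore $d_m^2-d_m\to0$.

Choose $a_m\in\{0,1\}$ nearest to $d_m$, and let $Q$ be the coordinate projection given by $Qz_m=a_mz_m$. We have
$$
|d_m-a_m|^2\le|d_m|\,|d_m-1|\longrightarrow0,
$$
so $D-Q$ is compact. Hence
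$$
T:=P-Q\in\mathcal J .
$$

### Step 4. Returning to $Z$

Put $\Lambda=\{m:a_m=0\}$, so that $Z_\Lambda=Z\cap\ker Q$. We claim that
$$
U\cap Z_\Lambda\subseteq\ker(I-T)
\qquad\text{and}\qquad
Z\cap(I+T)E\subseteq U+Z_\Lambda .
$$
For the first inclusion, if $x\in U\cap Z_\Lambda$ then $Px=x$ and $Qx=0$, so $Tx=x$.

For the second, suppose that $y\in E$ and that
$$
z=(I+T)y=Py+(I-Q)y
$$
belongs to $Z$. Since $Py\in U\subseteq Z$, the vector $(I-Q)y=z-Py$ belongs to $Z\cap\ker Q=Z_\Lambda$. Thus $z\in U+Z_\Lambda$.

By (b) and (F3), applied to $T$ and $-T$, the kernel of $I-T$ is finite-dimensional and $(I+T)E$ has finite codimension in $E$. The two inclusions therefore give
$$
\dim(U\cap Z_\Lambda)<\infty,\qquad \dim Z/(U+Z_\Lambda)<\infty. \tag{$*$}
$$

### Step 5. Exchanging finitely many basis vectors

If $U\cap Z_\Lambda$ contains a vector $x\ne0$, remove from $\Lambda$ an index $m$ with $z_m^*(x)\ne0$. This lowers $\dim(U\cap Z_\Lambda)$. It preserves $(*)$, because the new $Z_\Lambda$ has codimension one in the old one. After finitely many removals, $U\cap Z_\Lambda=\{0\}$.

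Let $F$ be an algebraic complement of $U+Z_\Lambda$ in $Z$; it is finite-dimensional. The addition map $U\times Z_\Lambda\times F\to Z$ is a continuous bijection, hence an isomorphism by (F1). In particular $U+Z_\Lambda$ is closed.

Thus $Z/(U+Z_\Lambda)$ is a finite-dimensional Hausdorff space. The images of the $z_m$ span a dense subspace of it, and hence span all of it. Choose finitely many $z_m$ whose images form a basis of this quotient, and add their indices to $\Lambda$. Now
$$
Z=U\oplus Z_\Lambda
$$
algebraically, and also topologically by (F1).

Finally, since also $Z=X\oplus U$ and $Z=Z_\Lambda\oplus Z_{\mathbb N\setminus\Lambda}$,
$$
Z_\Lambda\simeq Z/U\simeq X,\qquad Z_{\mathbb N\setminus\Lambda}\simeq Z/Z_\Lambda\simeq U. \qquad\blacksquare
$$

## 4. Proof of Theorem A

It remains to check the compactness hypothesis of Theorem B. This is the known Pitt-type theorem [5], which we prove by the usual gliding hump argument.

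**Lemma.** *Let $F$ and $G$ be Banach spaces with unconditional bases satisfying an upper $r$-estimate and a lower $q$-estimate respectively, where $1\le q<r\le\infty$. Then every operator $T\colon F\to G$ is compact.*

*Proof.* Let $C$ be a constant for both estimates, and suppose that $T$ is not compact. If $R_N$ are the tail projections of the basis of $F$, then $T-TR_N$ has finite rank, so $\inf_N\|TR_N\|>0$. Hence there are $\delta>0$ and a normalized block sequence $(x_i)$ in $F$ with $\|Tx_i\|\ge2\delta$ for all $i$.

The sequence $(x_i)$ is weakly null. Otherwise there are $f\in F^*$ and $\eta>0$ with $|f(x_i)|\ge\eta$ for infinitely many $i$. Summing $N$ such vectors with suitable unimodular coefficients gives $N\eta\le C\|f\|N^{1/r}$ for every $N$, which is impossible because $r>1$.

Thus $Tx_i\to0$ coordinatewise. After passing to a subsequence, there are disjointly supported $y_i\in G$ with $\|Tx_i-y_i\|\le2^{-i}\delta$. Then $\|y_i\|\ge\delta$, and for every $N$,
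$$
\delta N^{1/q}\le C\Big\|\sum_{i=1}^Ny_i\Big\|
\le C\delta+C\|T\|\,\Big\|\sum_{i=1}^Nx_i\Big\|
\le C\delta+C^2\|T\|N^{1/r}.
$$
This contradicts $q<r$. $\blacksquare$

*Proof of Theorem A.* Let $E_j$ be the closed span of $\mathcal B_j$ in $\widehat X$ or in $U$, as appropriate. Hypothesis 1 gives
$$
r_1\le q_1<r_2\le q_2<\dots<r_n,
$$
so $q_j<r_k$ whenever $j<k$. By the Lemma, every operator $E_k\to E_j$ with $j<k$ is compact. Theorem B now shows that $(X,U)$ is splitting for unconditional bases.

Suppose in addition that $X$ and $U$ have UTAP unconditional bases $\mathcal X$ and $\mathcal U$. Any semi-normalized unconditional basis of $X\oplus U$ splits into two parts equivalent to semi-normalized unconditional bases of $X$ and of $U$. These parts are permutatively equivalent to $\mathcal X$ and $\mathcal U$. By unconditionality, the whole basis is permutatively equivalent to $\mathcal X\oplus\mathcal U$. $\blacksquare$

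Subprojectivity and hypotheses 2 and 3 were not used.

**Remark (the convention $r_j\le q_j$).** For infinite $\mathcal B_j$, this inequality follows by applying both estimates to sums of $N$ normalized basis vectors. Finite pieces satisfy every estimate, and our proof allows them provided their exponents obey the same convention. The proof in [3] also relies on it, through the inequality $r_{i+1}\le r_k$ in the proof of its Proposition 4.6.

Without the convention the statement would be false, because a one-vector piece with $r_j=\infty$ and $q_j=1$ could be inserted between two unrelated pieces. For example, take $X=\ell_2$ and $U=L_4$. Let $\mathcal B_1$ be the unit vector basis, $\mathcal B_2$ the first Haar function, and $\mathcal B_3$ the rest of the Haar system, with $(r_j,q_j)=(2,2),(\infty,1),(2,4)$. All the other hypotheses hold. But $X\oplus U\simeq L_4$, and no subfamily of the Haar basis of $L_4$ spans a copy of $\ell_2$, since every infinite subfamily has a subsequence equivalent, after normalization, to the basis of $\ell_4$.

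## References

1. F. Albiac and J. L. Ansorena, *Projections and unconditional bases in direct sums of $\ell_p$ spaces, $0<p\le\infty$*, arXiv:1909.06829.
2. F. Albiac and J. L. Ansorena, *Uniqueness of unconditional basis of $\ell_2\oplus\mathcal T^{(2)}$*, Proc. Amer. Math. Soc. 150 (2022), 709–717; arXiv:2012.06783.
3. F. Albiac, J. L. Ansorena and P. Wojtaszczyk, *Uniqueness of unconditional basis of $H_p(\mathbb T)\oplus\ell_2$ and $H_p(\mathbb T)\oplus\mathcal T^{(2)}$ for $0<p<1$*, J. Funct. Anal. 283 (2022), 109597. We follow the text and numbering of the preprint arXiv:2010.01501.
4. P. G. Casazza, N. J. Kalton and L. Tzafriri, *Decompositions of Banach lattices into direct sums*, Trans. Amer. Math. Soc. 304 (1987), 771–800.
5. A. Defant, J. A. López-Molina and M. J. Rivera, *On Pitt's theorem for operators between scalar and vector-valued quasi-Banach sequence spaces*, Monatsh. Math. 130 (2000), 7–18.
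6. I. S. Edelstein and P. Wojtaszczyk, *On projections and unconditional bases in direct sums of Banach spaces*, Studia Math. 56 (1976), 263–276.
7. N. J. Kalton, *Banach envelopes of non-locally convex spaces*, Canad. J. Math. 38 (1986), 65–86.
8. N. J. Kalton, N. T. Peck and J. W. Roberts, *An F-space Sampler*, Cambridge University Press, 1984.
9. J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces I*, Springer, 1977.
10. A. Ortyński (1979), Theorem 4, as quoted in [3, Theorem 4.3].
11. A. Ortyński, *Unconditional bases in $\ell_p\oplus\ell_q$, $0<p<q<1$*, Math. Nachr. 103 (1981), 109–116.
12. J. Voigt, *On the convex compactness property for the strong operator topology*, Note Mat. 12 (1992), 259–269.
13. P. Wojtaszczyk, *On projections and unconditional bases in direct sums of Banach spaces II*, Studia Math. 62 (1978), 193–201.
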